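\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Symbolic powers, perfectoid pure rings and splinters]{Symbolic powers of ideals defining perfectoid pure rings and splinters}
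\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Harbourne's conjecture for every ideal in a regular local ring of mixed characteristic whose quotient is perfectoid pure. If the ring is excellent and the quotient is a splinter, the height in the conjectured bound can be lowered by one, so that in height two all symbolic powers are ordinary powers. Both results follow from Artin--Rees theorems for symbolic powers with explicit constants. They extend to mixed characteristic the theorems of Grifo and Huneke on F-pure and strongly F-regular rings.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we compare symbolic and ordinary powers in regular rings that need not contain a field. Much of the work on this comparison has been guided by the following conjecture.

\begin{conjecture}[Harbourne \cite{Primer,HaHu}]\label{harbourne}
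If $I$ is a radical ideal of big height $h$ in a regular ring, then
$$I^{(hn-h+1)} \subseteq I^n \quad \text{for every } n \geq 1.$$
\end{conjecture}

Here $I^{(n)}$ is the intersection of the ideals $P^{(n)} = P^nR_P \cap R$ over the minimal primes $P$ of $I$, and the \emph{big height} of $I$ is the maximum of the heights of these primes. We always take $I$ to be nonzero and proper.

The weaker containment $I^{(hn)} \subseteq I^n$ is a theorem in all regular rings. Over a field it is due to Ein, Lazarsfeld and Smith \cite{ELS} and to Hochster and Huneke \cite{HH02}. In mixed characteristic it is due to Ma and Schwede \cite{MS18} and to Murayama \cite{Mur}. Conjecture \ref{harbourne} is false without further hypotheses, already for points in the plane \cite{DST}. One can respond by asking for the containment only when $n$ is large; see \cite{BHM} for that problem. One can also ask which singularities of $R/I$ force the containment for every $n$. In prime characteristic there is the following answer.

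\begin{theorem}[Grifo--Huneke \cite{GH}]\label{GH}
Let $I$ be a radical ideal of big height $h$ in an F-finite regular ring $R$ of characteristic $p$.
\begin{enumerate}
\item If $R/I$ is F-pure, then $I^{(hn-h+1)} \subseteq I^n$ for all $n \geq 1$.
\item If $R/I$ is strongly F-regular and $h \geq 2$, then $I^{((h-1)(n-1)+1)} \subseteq I^n$ for all $n \geq 1$.
\end{enumerate}
\end{theorem}

This theorem passes to equal characteristic zero by reduction modulo $p$, and Grifo, Ma and Schwede \cite{GMS} gave versions over singular rings of characteristic $p$. The proofs apply Fedder-type criteria to the ideals $(I^{[q]}:I)$, so they depend on the Frobenius endomorphism. As far as we know, neither part has had a counterpart in mixed characteristic. We prove both, for the following classes of rings.

\begin{definition}
A Noetherian local ring of residue characteristic $p>0$ is \emph{perfectoid pure} if it admits a pure map to a perfectoid ring \cite{PerfPure}. A Noetherian domain is a \emph{splinter} if it is a direct summand of each of its module-finite extension domains.
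\end{definition}

In characteristic $p$, perfectoid purity is the same as F-purity, and strongly F-regular domains are splinters.

In Section \ref{criterion} we give a criterion for an element $f$ of an ideal $J$ to lie in a product $\fa J$. It asks that $f \otimes 1$ vanish in $J \otimes_R A$ for a suitable $R/\fa$-algebra $A$.

In Section \ref{pure} we verify this criterion when $R$ is regular local and $R/\fa$ is perfectoid pure. The outcome, Theorem \ref{main pure}, is that
$$I^{(n+h)} \cap \fa \subseteq \fa\, I^{(n)}$$
for every radical ideal $I$ of big height at most $h$. The case $\fa = I$ gives Conjecture \ref{harbourne} for ideals defining perfectoid pure rings (Corollary \ref{harbourne pure}). Taking a root of $f$ in a large flat algebra and testing it at the minimal primes is a device from the proofs of $I^{(hn)} \subseteq I^n$ in \cite{MS18,Mur}. We use it to split a small root off $f$, which then vanishes in every reduced $R/\fa$-algebra. For principal ideals on smooth complex varieties, bounds on Artin--Rees numbers in terms of singularities go back to \cite{ELSV}.

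In Section \ref{splinters} we replace $n+h$ by $n+h-1$ when $R$ is excellent, $R/\fa$ is a splinter and $h \geq 2$ (Theorem \ref{main splinter}). This requires a different argument, carried out on a component of the hypersurface $f=0$. It gives the conclusion of Theorem \ref{GH}(2) in mixed characteristic, and in characteristic $p$ it shows that only the splinter property is needed.

Section \ref{examples} applies these results to direct summands of regular rings and shows that neither constant can be lowered in general.

\bigskip

\section{A Criterion for Containment}\label{criterion}

In this section we reduce our containments to the vanishing of a tensor. We will complete algebras several times, so we use a form of purity that is unaffected by completion.

\begin{definition}
Let $(R,\m)$ be a Noetherian local ring and $\fa$ a proper ideal. An $R/\fa$-algebra $A$ is \emph{adically pure} if $R/(\fa+\m^k) \to A/\m^kA$ is pure for every $k \geq 1$.
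\end{definition}

\begin{remark}\label{adic}
If $R/\fa \to A$ is pure, then $A$ is adically pure. If $A$ is adically pure, then so is any $A$-algebra $A'$ such that $A/\m^kA \to A'/\m^kA'$ is faithfully flat for all $k$. When $p \in \m$, the $p$-adic completion of $A$ is such an algebra.
\end{remark}

\begin{lemma}\label{tensor}
Let $A$ be an adically pure $R/\fa$-algebra, $J$ an ideal of $R$, and $f \in J$. If $f \otimes 1 = 0$ in $J \otimes_R A$, then $f \in \fa J$.
\end{lemma}

\begin{proof}
The $R/(\fa+\m^k)$-module $M = J/(\fa+\m^k)J$ injects into $M \otimes_R A$, where the image of $f$ is zero. Hence $f \in \fa J + \m^k J$ for all $k$, and Krull's intersection theorem applies.
\end{proof}

\begin{lemma}\label{iterate}
Let $I$ be a radical ideal and $e \geq 1$. If $I^{(n+e)} \subseteq I\, I^{(n)}$ for all $n \geq 1$, then $I^{(e(n-1)+1)} \subseteq I^n$ for all $n \geq 1$.
\end{lemma}

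\begin{proof}
The case $n=1$ is clear, and $I^{(en+1)} \subseteq I\, I^{(e(n-1)+1)}$ gives the inductive step.
\end{proof}

\bigskip

\section{Ideals Defining Perfectoid Pure Rings}\label{pure}

In this section we prove Conjecture \ref{harbourne} for perfectoid pure quotients. We first list what we need about perfectoid rings.

Recall that $A \to B$ is \emph{$p$-completely (faithfully) flat} if $B \otimes^{\mathbf L}_A A/pA$ is concentrated in degree zero and is (faithfully) flat over $A/pA$. Such maps are closed under composition, and they induce (faithfully) flat maps modulo every power of $p$. A ring is \emph{absolutely integrally closed} if every nonconstant monic polynomial over it has a root. In such a ring every element $y$ has a compatible system of $p$-power roots. Once a system is chosen, $y^a$ is defined for all $a \in \ZZ[1/p]_{\geq 0}$.

\begin{theorem}\label{facts}
Let $A$ be a perfectoid ring.
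\begin{enumerate}
\item \cite[Section 2.1]{CS} The ring $A$ is reduced and $p$-adically complete. Its completion along a finitely generated ideal containing $p$ is perfectoid. So are the $p$-adic completions of $A[X_1^{1/p^\infty},\dots,X_s^{1/p^\infty}]$, of the tensor product of two perfectoid $A$-algebras, and of the quotient of $A$ by an ideal generated by compatible systems of $p$-power roots.
\item \cite[Lemma 3.10]{BMS} If $A$ is $\varpi$-adically complete and $\varpi^p$ divides $p$, then Frobenius induces a bijection $A/\varpi A \to A/\varpi^pA$.
\item \cite[Corollary 7.3 and Theorem 7.4]{BS} For $g \in A$, there is a universal map from $A/gA$ to a perfectoid ring, and this map is surjective.
\item (Andr\'e's flatness lemma \cite{Andre}, in the form \cite[Theorem 7.14]{BS}) There is a $p$-completely faithfully flat map from $A$ to an absolutely integrally closed perfectoid ring.
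\end{enumerate}
Let $R$ be a Noetherian ring.
\begin{enumerate}\setcounter{enumi}{4}
\item \cite[Lemma 3.1.1]{CS} Suppose that $(R,\m)$ is complete regular local with perfect residue field of characteristic $p$. Let $x_1,\dots,x_d$ be a regular system of parameters, with $x_1=p$ if $p \notin \m^2$. Then the $p$-adic completion $R_\infty$ of the free $R$-algebra $R[x_1^{1/p^\infty},\dots,x_d^{1/p^\infty}]$ is perfectoid.
\item \cite[Lemma 5.15]{Bhatt} A $p$-adically complete, $p$-completely flat $R$-algebra is flat.
\end{enumerate}
\end{theorem}

Our first step is to place a flat algebra between a regular ring and a given perfectoid algebra, after enlarging the latter.

\begin{lemma}\label{cover}
Let $(R,\m)$ be a regular local ring of residue characteristic $p>0$, and let $A$ be a perfectoid $R$-algebra. There are maps of perfectoid $R$-algebras $B \to A' \leftarrow A$ such that $B$ is absolutely integrally closed and flat over $R$, and $A/\m^kA \to A'/\m^kA'$ is faithfully flat for all $k$.
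\end{lemma}

\begin{proof}
We are free to replace $A$ by any perfectoid $A$-algebra that is faithfully flat over it modulo every power of $\m$. By Theorem \ref{facts}(4), we may thus assume that $A$ is absolutely integrally closed.

Adjoin to $R$, transfinitely, roots of monic lifts of irreducible polynomials over the successive residue fields. This gives a flat extension $R \to R_1$ of regular local rings such that $R_1/\m R_1$ is an algebraically closed field \cite[Chapter IX, Appendix]{Bou}. The map $R \to A$ extends over each step, hence to $R_1$. Now replace $R$ and $A$ by the $\m$-adic completions of $R_1$ and $A$, using Theorem \ref{facts}(1), and apply Theorem \ref{facts}(4) again. We have reduced to the case where $R$ is complete with algebraically closed residue field and $A$ is absolutely integrally closed.

A choice of roots of the $x_i$ in $A$ defines a map $R_\infty \to A$. Let $R_\infty \to B$ be given by Theorem \ref{facts}(4). Both $R \to R_\infty$ and $R_\infty \to B$ are $p$-completely flat, so $B$ is flat over $R$ by Theorem \ref{facts}(6). Let $A'$ be the $p$-adic completion of $A \otimes_{R_\infty} B$. It is perfectoid, and it is faithfully flat over $A$ modulo $p^k$, hence also modulo $\m^k$.
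\end{proof}

\begin{lemma}\label{closed}
Let $B$ be a flat, $p$-adically complete algebra over a Noetherian ring $R$. Then $\bigcap_k (\fb B + p^kB) = \fb B$ for every ideal $\fb = (g_1,\dots,g_s)$ of $R$.
\end{lemma}

\begin{proof}
By the Artin--Rees lemma and flatness, there is $k_0$ such that $\fb B \cap p^kB \subseteq p^{k-k_0}\fb B$ for $k \geq k_0$. Suppose that $b - b_k \in p^kB$ with $b_k \in \fb B$ for all $k$. Then $b_{k+1}-b_k = p^{k-k_0}\sum_j g_ju_{jk}$ for some $u_{jk} \in B$. The series $u_j = \sum_{k \geq k_0} p^{k-k_0}u_{jk}$ converge, and $b = b_{k_0} + \sum_j g_ju_j$.
\end{proof}

In a perfect ring, a $p$-power root of a sum is the sum of the roots. The next lemma is our substitute for this identity. It is a weak Brian\c{c}on--Skoda statement; compare \cite{Hei,MS18,MMRS}. For a vector $a$ we write $|a|$ for the sum of its entries.

\begin{lemma}\label{roots}
Let $B$ be an absolutely integrally closed perfectoid ring, and let $t = y_1+\dots+y_s$ in $B$. Fix any compatible systems of $p$-power roots of $t,y_1,\dots,y_s$, and let $q$ be a power of $p$. Then for every $k \geq 1$,
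$$t^{1-1/q} \in \left( y^a : a \in \ZZ[1/p]_{\geq 0}^s,\ |a| > 1-\tfrac{2}{q} \right) + p^kB.$$
\end{lemma}

\begin{proof}
Fix also a system of roots of $p$. For $\sigma \in \ZZ[1/p]_{\geq 0}$, let $M_\sigma$ be the ideal generated by the elements $y^at^b$ with $|a|+b=\sigma$, and let $N_\sigma$ be generated by those with $b<1/q$. We claim that
\begin{equation}\label{error}
t^{1/q} - \sum_i y_i^{1/q} \in p^{1/q}M_{1/q} + p^kB.
\end{equation}

Let $S$ be the $p$-adic completion of $B[Y_1^{1/p^\infty},\dots,Y_s^{1/p^\infty},U^{1/p^\infty}]$, and let
$$S/(U - Y_1 - \dots - Y_s) \longrightarrow D$$
be the universal map to a perfectoid ring. The element $z = U^{1/q} - \sum_i Y_i^{1/q}$ of $D$ satisfies $z^q \in pD$. Applying Theorem \ref{facts}(2) successively with $\varpi = p^{1/p}, p^{1/p^2}, \dots, p^{1/q}$ gives $z = p^{1/q}w$ for some $w \in D$. By Theorem \ref{facts}(3), $w$ is the image of an element of $S$. Modulo $p^k$, it is therefore a finite $B$-linear combination of monomials $Y^aU^b$.

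Now let $B'$ be the $p$-adic completion of $B[T^{1/p^\infty}]$, and define a $B$-algebra map $S \to B'$ by
$$Y^aU^b \longmapsto y^at^b\,T^{|a|+b}.$$
It kills $U - \sum_i Y_i$ and its target is perfectoid, so it factors through $D$. Apply it to $z = p^{1/q}w$ and compare coefficients of $T^{1/q}$ in $B'/p^kB' = (B/p^kB)[T^{1/p^\infty}]$. This proves \eqref{error}.

Given a generator $y^at^b$ of $M_\sigma$, write $b = j/q+b'$ with $j \in \ZZ_{\geq 0}$ and $0 \leq b' < 1/q$. Substituting \eqref{error} into $(t^{1/q})^j$ shows that
$$M_\sigma \subseteq N_\sigma + p^{1/q}M_\sigma + p^kB.$$
Iterating $kq$ times gives $M_\sigma \subseteq N_\sigma + p^kB$. Finally take $\sigma = 1-1/q$. Then $t^\sigma \in M_\sigma$, and every generator of $N_\sigma$ has $|a| > 1-2/q$.
\end{proof}

\begin{theorem}\label{main pure}
Let $(R,\m)$ be a regular local ring of residue characteristic $p>0$, and let $\fa$ be an ideal such that $R/\fa$ is perfectoid pure. If $I$ is a radical ideal of big height at most $h$, then
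$$I^{(n+h)} \cap \fa \subseteq \fa\, I^{(n)} \quad \text{for all } n \geq 1.$$
\end{theorem}

\begin{proof}
Choose a pure map $R/\fa \to A$ with $A$ perfectoid, and take $B \to A'$ as in Lemma \ref{cover}. By Remark \ref{adic}, $A'$ is an adically pure $R/\fa$-algebra. For each element of $R$, fix a compatible system of $p$-power roots in $B$. Let $f \in I^{(n+h)} \cap \fa$, and let $q \geq 2(n+h)$ be a power of $p$. We first show that
\begin{equation}\label{big root}
f^{1-1/q} \in I^{(n)}B.
\end{equation}

Let $P$ be a minimal prime of $I$. Choose $x_1,\dots,x_g \in P$ generating $PR_P$, with $1 \leq g \leq h$. There are $c \in R \setminus P$ and $r_\alpha \in R$ such that
$$cf = \sum_{|\alpha| = n+h} r_\alpha x^\alpha.$$
Apply Lemma \ref{roots} to $t=cf$ and $y_\alpha = r_\alpha x^\alpha$, taking as their roots the products of the roots already fixed. If $|a| > 1-2/q$, then $y^a$ is a multiple of a monomial $x^\beta$ with
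$$|\beta| > (n+h)\left(1-\tfrac2q\right) \geq n+h-1.$$
For this $\beta$ we have $\sum_i \lfloor \beta_i \rfloor > |\beta| - g > n-1$, so $x^\beta \in P^nB$. Thus $(cf)^{1-1/q} \in P^nB + p^kB$ for all $k$. Using Lemma \ref{closed} and multiplying by $c^{1/q}$, we obtain
$$c\,f^{1-1/q} \in P^nB \subseteq P^{(n)}B.$$
Since $c$ is a nonzerodivisor on $R/P^{(n)}$ and $B$ is flat, $f^{1-1/q} \in P^{(n)}B$. Flat extension commutes with finite intersections of ideals, and \eqref{big root} follows.

Write $f^{1-1/q} = \sum_i j_ib_i$ with $j_i \in I^{(n)}$ and $b_i \in B$. The map $I^{(n)} \otimes_R B \to B$ is injective, so
$$f \otimes 1 = \sum_i j_i \otimes f^{1/q}b_i \quad \text{in } I^{(n)} \otimes_R B.$$
As $f \in \fa$, the image of $f^{1/q}$ in $A'$ is nilpotent. It is therefore zero, because $A'$ is reduced. Hence $f \otimes 1 = 0$ in $I^{(n)} \otimes_R A'$, and Lemma \ref{tensor} gives $f \in \fa I^{(n)}$.
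\end{proof}

\begin{corollary}\label{harbourne pure}
Let $I$ be a radical ideal of big height $h$ in a regular local ring $R$ of residue characteristic $p>0$. If $R/I$ is perfectoid pure, then $I^{(hn-h+1)} \subseteq I^n$ for all $n \geq 1$.
\end{corollary}

\begin{proof}
Take $\fa = I$ in Theorem \ref{main pure}, and $e=h$ in Lemma \ref{iterate}.
\end{proof}

\bigskip

\section{Ideals Defining Splinters}\label{splinters}

In this section we lower the constant of Theorem \ref{main pure} by one. There is no longer room to split a root off $f$. Instead we regard $f$ as a class in $\Tor_1^R(R/I^{(n)},R/\pi R)$, where $\pi$ is a prime factor of $f$, and kill this class in a big Cohen--Macaulay algebra over $R/\pi R$. The strategy is modeled on Hochster and Huneke's proof of the vanishing of maps of Tor \cite{HH95}, which Ma related to splinters in \cite{Ma}. In our situation the whole Tor module does not vanish, but it can be tested at the minimal primes of $I$.

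For a domain $H$, let $H^+$ denote its integral closure in an algebraic closure of its fraction field.

\begin{theorem}\label{plus}
Let $H$ be a complete Noetherian local domain of residue characteristic $p>0$, and let $C$ be the $p$-adic completion of $H^+$.
\begin{enumerate}
\item Every system of parameters of $H$ is a regular sequence on $C$.
\item If an ideal $\fq$ of $H$ is generated by $l \geq 1$ elements, then $\overline{\fq^{\,l+k-1}}\,C \subseteq \fq^kC$ for all $k \geq 1$.
\end{enumerate}
\end{theorem}

In characteristic $p$, where $C = H^+$, these statements are due to Hochster and Huneke \cite{HH92,HH95}. In mixed characteristic, (1) is Bhatt's theorem \cite[Corollary 5.17]{Bhatt}, and (2) is due to Rodr\'iguez-Villalobos and Schwede \cite{RS}, strengthening work of Heitmann \cite{Hei}. Another proof of (2) is in \cite{MMRS}.

We also use depth sensitivity for arbitrary modules: if $(x_1,\dots,x_g)$ contains a weak $M$-sequence of length $l$, then $H_i(x_1,\dots,x_g;M) = 0$ for $i>g-l$ \cite[Theorem 1.6.16]{BrH}.

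In the next two results, $(R,\m)$ is a complete regular local ring of residue characteristic $p>0$, $\pi$ is a nonzero prime element, $H = R/\pi R$, and $C$ is as in Theorem \ref{plus}. A prime of $R$ of height $g$ that contains $\pi$ also contains $g-1$ elements forming part of a system of parameters of $H$. It therefore contains a $C$-regular sequence of length $g-1$.

\begin{lemma}\label{left exact}
We have $\Tor_i^R(-,C) = 0$ for $i \geq 2$. In particular, $\Tor_1^R(-,C)$ preserves injections.
\end{lemma}

\begin{proof}
By prime filtrations and direct limits, it is enough to consider the modules $R/Q$ with $Q$ prime. Suppose that $Q$ is maximal among the primes with $\Tor_i^R(R/Q,C) \neq 0$ for some $i \geq 2$. For $u \notin Q$ we have $\Tor_{i+1}^R(R/(Q+uR),C) = 0$, so $u$ is a nonzerodivisor on $\Tor_i^R(R/Q,C)$. This module thus injects into its localization at $Q$. That localization is the $i$-th Koszul homology of $C_Q$ on a regular system of parameters of $R_Q$. If $\pi \notin Q$, it vanishes because $C_Q = 0$. If $\pi \in Q$, it vanishes by depth sensitivity. In both cases we have a contradiction.
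\end{proof}

\begin{proposition}\label{vanishing}
Let $h \geq 2$, let $I$ be a radical ideal of $R$ of big height at most $h$, and let $f \in I^{(n+h-1)}$ be a nonzero multiple of $\pi$, where $n \geq 1$. Assume that $R/\m$ has more than $\ord_\m(f)$ elements. Then $f \otimes 1 = 0$ in $I^{(n)} \otimes_R C$.
\end{proposition}

\begin{proof}
Since $f$ maps to zero in $C$, the element $f \otimes 1$ belongs to
$$\ker\left(I^{(n)} \otimes_R C \to C\right) = \Tor_1^R(R/I^{(n)},C).$$
The ring $R/I^{(n)}$ embeds in $\bigoplus_P R_P/P^nR_P$, where $P$ runs over the minimal primes of $I$. By Lemma \ref{left exact}, it suffices to show that the class of $f$ vanishes in each $\Tor_1^{R_P}(R_P/P^nR_P,C_P)$. Fix $P$, of height $g \leq h$. We may assume that $\pi \in P$, since otherwise $C_P = 0$.

We begin by choosing coordinates. Either $P=\m$ or the residue field of $R_P$ is infinite. In both cases, the initial form of $f$ in the associated graded ring of $R_P$ is nonzero at some rational point. Hence there is a regular system of parameters $x_1,\dots,x_g$ of $R_P$, which we take in $R$, such that a pure power of $x_g$ occurs in this initial form. The same is then true of the initial form of the factor $\pi$. Set $\fq = (x_1,\dots,x_{g-1})$, and let $e$ be the order of $\pi$ in $R_P$. Then
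\begin{equation}\label{reduction}
P^eH_P = \fq P^{e-1}H_P,
\end{equation}
so $\fq H_P$ is a reduction of the maximal ideal of $H_P$.

Next, as in \cite{LT}, we use the decomposition
$$P^nR_P = \bigcap_a \fb_a, \qquad \fb_a = (x_1^{a_1},\dots,x_g^{a_g})R_P,$$
where $a$ runs over the vectors of positive integers with $|a| = n+g-1$. By Lemma \ref{left exact} again, it suffices to show that the class of $f$ vanishes in each of the modules
$$\Tor_1^{R_P}(R_P/\fb_a,C_P) = H_1(x_1^{a_1},\dots,x_g^{a_g};C_P).$$
Every monomial of degree $n+h-1$ in the $x_i$ is divisible by some $x_i^{a_i}$, so
$$f = \sum_{i=1}^g c_ix_i^{a_i} \quad \text{with} \quad c_i \in P^{n+h-1-a_i}R_P.$$
The class of $f$ is represented by the Koszul cycle $(c_1,\dots,c_g)$.

If $g=1$, then $PR_P = \pi R_P$ and $c_1 \in P^{h-1}R_P$. As $h \geq 2$, the image of $c_1$ in $C_P$ is zero.

Suppose that $g \geq 2$, and put $\fb' = (x_1^{a_1},\dots,x_{g-1}^{a_{g-1}})$. By \eqref{reduction}, the ideal $\fb' H_P$ is primary to the maximal ideal, so it contains a weak $C_P$-sequence of length $g-1$. Hence $H_1(x_1^{a_1},\dots,x_{g-1}^{a_{g-1}};C_P) = 0$. The long exact sequence of Koszul homology now shows that taking the last coordinate of a cycle defines an injection
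$$H_1(x_1^{a_1},\dots,x_g^{a_g};C_P) \hookrightarrow C_P/\fb' C_P.$$
It remains to see that $c_g \in \fb' C_P$. Put $s = a_1+\dots+a_{g-1}$, so that $s \geq g-1$. Since $n+h-1-a_g = s+h-g \geq s$, we have $c_g \in P^sR_P$. By \eqref{reduction}, its image in $H_P$ is integral over $\fq^sH_P$. Integral closure commutes with localization, so Theorem \ref{plus}(2) gives
$$c_g \in \fq^{\,s-g+2}C_P.$$
Finally, $s-g+2 = 1+\sum_{i<g}(a_i-1)$, so $\fq^{\,s-g+2} \subseteq \fb'$ by the pigeonhole principle.
\end{proof}

\begin{theorem}\label{main splinter}
Let $(R,\m)$ be an excellent regular local ring of residue characteristic $p>0$, and let $\fa$ be an ideal such that $R/\fa$ is a splinter. If $h \geq 2$ and $I$ is a radical ideal of big height at most $h$, then
$$I^{(n+h-1)} \cap \fa \subseteq \fa\, I^{(n)} \quad \text{for all } n \geq 1.$$
\end{theorem}

\begin{proof}
Let $f \in I^{(n+h-1)} \cap \fa$ be nonzero. Splinters ascend along essentially \'etale maps, and the completion of an excellent local splinter is a splinter \cite{DT}. Essentially \'etale local extensions of $R$ and their completions are faithfully flat with regular fibers. They therefore preserve radical ideals, big heights and symbolic powers, and membership in an ideal descends along them. They also leave $\ord_\m(f)$ unchanged. We may thus assume that $R$ is complete and that $R/\m$ has more than $\ord_\m(f)$ elements.

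As $\fa$ is prime, it contains a prime factor $\pi$ of $f$. The map $H = R/\pi R \to R/\fa$ extends to a map $H^+ \to (R/\fa)^+$. Passing to $p$-adic completions gives a map $C \to A$, where $A$ is the $p$-adic completion of $(R/\fa)^+$. By Proposition \ref{vanishing}, $f \otimes 1 = 0$ in $I^{(n)} \otimes_R A$.

The map $R/\fa \to (R/\fa)^+$ is a filtered colimit of split maps, so it is pure. Thus $A$ is adically pure by Remark \ref{adic}, and Lemma \ref{tensor} gives $f \in \fa I^{(n)}$.
\end{proof}

\begin{corollary}\label{harbourne splinter}
Let $I$ be a prime ideal of height $h \geq 2$ in an excellent regular local ring $R$ of residue characteristic $p>0$. If $R/I$ is a splinter, then
$$I^{((h-1)(n-1)+1)} \subseteq I^n \quad \text{for all } n \geq 1.$$
In particular, if $h=2$, then $I^{(n)} = I^n$ for all $n \geq 1$.
\end{corollary}

\begin{proof}
Take $\fa=I$ in Theorem \ref{main splinter}, and $e=h-1$ in Lemma \ref{iterate}.
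\end{proof}

\begin{remark}
Containments can be checked at maximal ideals. Corollaries \ref{harbourne pure} and \ref{harbourne splinter} therefore hold in any regular ring for which their hypotheses are satisfied after localizing at each maximal ideal containing $I$. For regular rings of finite type over $\ZZ$, excellence and positive residue characteristic are automatic.
\end{remark}

\bigskip

\section{Direct Summands of Regular Rings, and Sharpness}\label{examples}

The direct summand theorem supplies many splinters in mixed characteristic. For these rings we need no hypothesis on ramification or on the fiber over $p$.

\begin{corollary}\label{summand}
Let $I$ be a prime ideal of height $h \geq 2$ in an excellent regular local ring $R$ of residue characteristic $p>0$. If $R/I$ is a pure subring of a regular ring $T$, then $I^{((h-1)(n-1)+1)} \subseteq I^n$ for all $n \geq 1$.
\end{corollary}

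\begin{proof}
Let $D$ be a module-finite extension domain of $R/I$. The finite map $T \to T \otimes_{R/I} D$ is surjective on spectra, so it is injective because $T$ is reduced. It splits by the direct summand theorem \cite{Andre}. Thus $R/I \to T \otimes_{R/I} D$ is pure. This map factors through $D$, so $R/I \to D$ is pure, and being finite it splits. Now Corollary \ref{harbourne splinter} applies.
\end{proof}

For instance, $R/I$ can be the ring of invariants of a regular local ring under a finite group of order prime to $p$. We close with two examples in mixed characteristic showing that our constants cannot be improved in general.

\begin{example}
Let $X = (x_{ij})$ be a generic symmetric $3 \times 3$ matrix, let $R = \ZZ_p[[X]]$, and let $I = I_2(X)$, a prime of height $3$. Then $R/I$ is the second Veronese subring of $\ZZ_p[[u,v,w]]$, which is a direct summand. Corollary \ref{summand} gives $I^{(2n-1)} \subseteq I^n$ for all $n$. If $\Delta_{ij}$ denote the cofactors of $X$, then
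$$x_{11}\det X = \Delta_{22}\Delta_{33} - \Delta_{23}^2,$$
so $\det X \in I^{(2)}$. This element has degree $3$ and is not in $I^2$. Thus $n+h-1$ cannot be replaced by $n+h-2$ in Theorem \ref{main splinter}, even when $\fa = I$.
\end{example}

\begin{example}
Fix $h \geq 2$ and put $d=2h-1$. Let $R = \ZZ_p[[x_2,\dots,x_d]]$ and $x_1=p$. Let $I$ be the intersection of the primes generated by $h$ of the $x_i$. It has big height $h$, and it is generated by the products of $h$ distinct $x_i$.

The ring $R' = R[x_1^{1/p^\infty},\dots,x_d^{1/p^\infty}]$ is free over $R$ on the monomials with exponents in $[0,1)$. Let $K \subseteq R'$ be generated by the monomials with at least $h$ nonzero exponents. Taking the coefficient of $1$ maps $K$ into $I$, so $R/I \to R'/K$ splits. The splitting extends to the $p$-adic completion of $R'/K$, which is perfectoid by Theorem \ref{facts}(1) and (5). Hence $R/I$ is perfectoid pure, and Corollary \ref{harbourne pure} gives $I^{(h+1)} \subseteq I^2$.

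On the other hand, $x_1 \cdots x_d \in I^{(h)}$ has order $2h-1$, while $I^2 \subseteq \m^{2h}$. So $I^{(h)} \nsubseteq I^2$. The constant in Theorem \ref{main pure} is therefore sharp for every $h \geq 2$, and the splinter hypothesis in Theorem \ref{main splinter} cannot be weakened to perfectoid purity.
\end{example}

\end{document}
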